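# X-ray Scattering from Liquid Surfaces Beyond the Capillary Wave Limit: Modulus and Phase of the Surface Structure Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

The intrinsic structure factor $\Phi(q_z)$ of a liquid surface has been considered measurable only while the capillary exponent $\eta=k_BTq_z^2/2\pi\gamma$ is below 2, and then only in modulus. We show that both restrictions can be removed within the capillary wave model. A weighted sum of the diffuse intensities at $n+1$ detector offsets yields $|\Phi|^2$ for every $\eta<2n+2$. It needs neither a specular peak nor a model of the bulk scattering, and for short-range correlations its error falls geometrically with $n$. For $\eta>2$, with the specular direction accessible, the number of photons needed for an accuracy $\varepsilon$ is of order $\varepsilon^{-2}[\ln(1/\varepsilon)]^{2\eta-4}$, and no other counting strategy improves on this order. Repeating the measurement at two incident angles below the critical angle gives the phase of $\Phi$, independently of the capillary wave cutoff. Counting requirements are estimated for the expected layering peaks of potassium and water.

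## 1. Introduction

Atoms at the free surface of a liquid metal order into layers, which produce a peak in the surface structure factor $\Phi(q_z)$. Layering has also been found in a molecular dielectric liquid at low temperature [1]. Whether it occurs in a liquid such as water is harder to decide, because thermal capillary waves spread the specular reflection into a line shape $q_{xy}^{\eta-2}$ [2].

Shpyrko and coworkers [3,4] extracted $|\Phi|^2$ for liquids of low surface tension by subtracting an off-specular intensity from the specular one and dividing by the same difference calculated from capillary wave theory. They found a rise of $|\Phi|^2$ for potassium and none for water. Both measurements stopped at $\eta<1$, whereas the layering peaks are expected at $\eta\approx1.7$ and $3.6$. Following Pershan [5], they regarded $\eta=2$ as a limit of principle, beyond which surface and bulk scattering cannot be separated at any resolution (Ref. [3], Secs. 2.9.3 and 7.3, and Chap. 8). The loss of the phase also obliged them to fit model profiles.

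More recently Shen, Ocko and coworkers reconstructed the reflectivity from off-specular scattering at grazing incidence [6] and included the bending rigidity in the analysis [7]. Höfling and Dietrich [8] calculated the grazing-incidence background from the bulk structure factor. In these approaches the background has to be measured or modelled separately. Earlier solutions of the phase problem use a dispersion relation valid for certain profiles [9], a constraint on the profile gradient [10], or added contrast such as a reference layer [11].

In this paper we use the fact that capillary correlations decay algebraically for every $\eta$, while the other correlations decay faster. It is a standard property of Fourier transforms that an algebraic tail leaves a singularity even when it no longer causes a divergence. We turn this into a measurement with an explicit error bound (Sec. 3), determine its optimal photon cost (Sec. 4), and show that the evanescent wave supplies the phase (Sec. 5).

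## 2. Theory

X-rays of wavenumber $k$ strike the surface at an angle $\alpha$ and are detected at elevation $\beta>\alpha_c$ and azimuth $\Delta\Theta$, where $\alpha_c$ is the critical angle. With $z$ pointing into the liquid,

$$
\begin{aligned}
t\equiv q_{xy}^2&=k^2(\cos^2\alpha+\cos^2\beta-2\cos\alpha\cos\beta\cos\Delta\Theta),\\
q_z\equiv p+i\kappa&=k\sqrt{\sin^2\alpha-\sin^2\alpha_c}+k\sqrt{\sin^2\beta-\sin^2\alpha_c}.
\end{aligned}\tag{1}
$$

Thus $\kappa>0$ for $\alpha<\alpha_c$, and a scan of $\Delta\Theta$ changes $t$ at constant $q_z$. Absorption is neglected except in limiting the illuminated depth.

As in Ref. [3], the electron density is $\tilde\rho(z-h(\mathbf r))+\delta\rho$. Here $\tilde\rho$ is the intrinsic profile, $h$ is the Gaussian capillary displacement, and $\delta\rho$ contains the remaining bulk and surface fluctuations. The structure factor is

$$
\Phi(q_z)=\rho_\infty^{-1}\int \tilde\rho\,'(z)\,e^{iq_zz}\,dz .\tag{2}
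$$

We use the distorted-wave Born approximation of Sinha et al. [2], which reduces to the Born approximation at large angles. Apart from known transmission and polarization factors, the cross section per unit area is $r_e^2\rho_\infty^2I(t)/|q_z|^2$, with

$$
I(t)=\int d^2r\,C(r)\,J_0(r\sqrt t),\qquad
C(r)=|\Phi(q_z)|^2\big\langle e^{iq_zh(\mathbf r)-iq_z^*h(0)}\big\rangle+C_\delta(r).\tag{3}
$$

The bounded function $C_\delta$ comes from $\delta\rho$. The Gaussian average equals $\exp[2\kappa^2\sigma^2-|q_z|^2g(r)/2]$, where $\sigma^2=\langle h^2\rangle$ and

$$
g(r)=\langle[h(\mathbf r)-h(0)]^2\rangle=\frac{k_BT}{\pi\gamma}\left[\ln\frac r{r_0}+e(r)\right],\qquad r_0=\frac{1.123}{q_{\max}} .
$$

The remainder $e(r)$ vanishes at large $r$. Gravity makes $\sigma$ finite and is otherwise ignored. It follows that

$$
C(r)=r^{-\eta}\,[A+b(r)],\qquad A=|\Phi(q_z)|^2\,r_0^{\eta}\,e^{2\kappa^2\sigma^2},\qquad \eta=\frac{k_BT|q_z|^2}{2\pi\gamma}.\tag{4}
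$$

We take $\eta$ as known. The function $b$ is unknown and contains the entire bulk background. We assume only that

$$
|b(r)|\le M e^{-r/\xi}\tag{5}
$$

for some $M$ and $\xi$. This holds if $C_\delta$ decays exponentially and the spectrum is cut off by a bending rigidity, for which $e(r)=K_0(q_{\max}r)$. Slower decay is treated in Sec. 3.3.

The task is to find $A$. For real $q_z$ this gives $|\Phi|^2$, with the same dependence on the choice of $q_{\max}$ as in Ref. [3].

## 3. Separation of Surface and Bulk Scattering

### 3.1 Weighted intensity sum

Choose an integer $n\geq1$ with $2n+2>\eta$, and offsets $0<t_0<\dots<t_n\le Q^2$. For $\eta>2$ we also allow $t_0=0$. Define

$$
w_j=\prod_{i\ne j}\frac1{t_i-t_j}.\tag{6}
$$

The sum $\sum_jw_jf(t_j)$ is $(-1)^n$ times the divided difference of $f$. It therefore equals $(-1)^nf^{(n)}(t)/n!$ at some $t$ between $t_0$ and $t_n$. For $n=1$ it is the two-point subtraction of Refs. [3,4].

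Two cases are needed:

$$
\sum_j\frac{w_j}{t_j+s}=\prod_j\frac1{t_j+s},\qquad
P(r)\equiv\sum_jw_jJ_0(r\sqrt{t_j}),\quad |P(r)|\le\frac{(r^2/4)^n}{n!^2}.\tag{7}
$$

The first is a partial fraction expansion. The second follows from $(-d/dt)^nJ_0(r\sqrt t)=(r^2/4)^nJ_n(x)/(x/2)^n$, where $x=r\sqrt t$, and from $|J_n(x)|\le(x/2)^n/n!$.

With $\mu=\eta/2$, the algebraic tail can be written as

$$
r^{-\eta}=\frac D{2\pi}\int_0^\infty s^{\mu-1}K_0(r\sqrt s)\,ds,\qquad D=\frac{2^{2-\eta}\pi}{\Gamma(\mu)^2},\tag{8}
$$

and the two-dimensional Fourier transform of $K_0(r\sqrt s)$ is $2\pi/(t+s)$.

Split the integral in Eq. (8) at any $s_0>0$ into parts $u_<(r)$ and $u_>(r)$. The transform of $u_<$ is $D\int_0^{s_0}s^{\mu-1}(t+s)^{-1}ds$. The rest of the correlation function, $C-Au_<=Au_>+r^{-\eta}b$, is integrable. Indeed it decays exponentially, and at the origin $C$ is bounded and $u_<$ is only logarithmic. Hence

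$$
\sum_jw_jI(t_j)=AD\int_0^{s_0}\frac{s^{\mu-1}ds}{\prod_j(s+t_j)}+\int d^2r\,\big(Au_>+r^{-\eta}b\big)P .
$$

By Eq. (7), $\int d^2r\,K_0(r\sqrt s)|P|\le\text{const}\cdot s^{-n-1}$. Since $\mu<n+1$, the integrals over $r$ and $s$ in the $u_>$ term can be interchanged, and that term supplies the range $s>s_0$. We obtain the exact identity

$$
\sum_jw_jI(t_j)=AG+\int d^2r\,r^{-\eta}b(r)P(r),\qquad
G=D\int_0^\infty\frac{s^{\mu-1}\,ds}{\prod_j(s+t_j)} .\tag{9}
$$

The response $G$ is finite and strictly positive for all $0<\eta<2n+2$. In particular it has neither a zero nor a pole at $\eta=2$.

Evaluating the integral for $0<\mu<1$ and continuing analytically in $\mu$ gives

$$
G=\sum_jw_jS(t_j),\qquad S(t)=\frac{2^{2-\eta}\pi\,\Gamma(1-\mu)}{\Gamma(\mu)}\,t^{\mu-1}.\tag{10}
$$

At integer $\mu$ the limit is obtained with $S=(-1)^\mu Dt^{\mu-1}\ln t$. For $\eta<2$, $S$ is the familiar power law [2]. For $2<\eta<4$ its coefficient is negative, so the small-$\eta$ form $S\propto\eta\,q_{xy}^{\eta-2}$ of Ref. [3] cannot be extended into this range.

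### 3.2 Error bound

By Eqs. (5) and (7), the last term of Eq. (9) is at most

$$
\frac{2\pi M\,\xi^{2n+2-\eta}\,\Gamma(2n+2-\eta)}{4^n\,n!^2}.
$$

Replacing every $t_j$ by $Q^2$ in the integral for $G$ gives

$$
G\ge D\,Q^{\eta-2n-2}\,\Gamma(\mu)\Gamma(n+1-\mu)/n!\,.\tag{11}
$$

We divide these two expressions and apply the duplication formula

$$
\Gamma(2n+2-\eta)=2^{2n+1-\eta}\pi^{-1/2}\,\Gamma(n+1-\mu)\,\Gamma(n+\tfrac32-\mu).
$$

This yields our first result. **For any $n+1$ distinct offsets up to $Q$ and any $0<\eta<2n+2$,**

$$
\boxed{\;\hat A=\frac1G\sum_jw_jI(t_j),\qquad |\hat A-A|\le H\,M\,(Q\xi)^{2n+2-\eta},\;}\tag{12}
$$

where

$$
H=\frac{\Gamma(\mu)\,\Gamma(n+\frac32-\mu)}{\sqrt\pi\,n!}.
$$

The factor $H$ is log-convex in $\mu$ and equals 1 at $\mu=\frac12$ and at $\mu=n+1$. Thus $H\le1$ whenever $\eta\ge1$. For $\eta<1$ it grows only as $n^{1/2-\mu}$.

Neither $M$ nor $\xi$ is needed to compute $\hat A$. For $Q\xi<1$ the error tends to zero as $n$ increases. The intensity on any interval of offsets below $1/\xi$ therefore determines $A$ exactly, at every $\eta$, even if the interval excludes the specular direction. A large background affects the required order $n$ only through $\ln M$.

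### 3.3 Long-range corrections

Some models replace Eq. (5) by $|b|\le M(\xi/r)^\delta$. A sharp cutoff gives $e(r)=\int_{q_{\max}r}^\infty J_0(x)\,dx/x$, so that $\delta=3/2$. The $q_{xy}^2\ln q_{xy}$ term that dispersion forces add to the surface tension [12] corresponds to $\delta=2$.

Suppose that $2<\eta+\delta<2n+2$. Then $C-Au_<$ is still integrable, and Eq. (9) holds. Keep the ratios $t_j/Q^2$ fixed, so that $G\propto Q^{\eta-2n-2}$ and $|P|\le\text{const}\cdot Q^{-2n}\min[1,(Qr)^{2n}]$. The substitution $x=Qr$ in Eq. (9) gives

$$
|\hat A-A|\le\text{const}\cdot M(Q\xi)^\delta .\tag{13}
$$

The recovery of $A$ beyond $\eta=2$ thus survives, with convergence as $Q\to0$.

### 3.4 Resolution effects

Let detector $j$ have a narrow acceptance in $q_z$ and average $I$ over a known distribution of $t_j$. Suppose that these distributions lie in disjoint intervals below $Q^2$.

Multiply Eq. (9) by $V=\prod_{i<l}(t_l-t_i)>0$. The product $Vw_j$ does not depend on $t_j$. Averaging independently over all the $t_j$ therefore turns the left side into $\sum_j\langle Vw_j\rangle\langle I\rangle_j$, which contains only measured intensities.

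The error bound holds for each set of offsets, and $VG>0$. Hence Eq. (12) remains true with $w_j$ and $G$ replaced by $\langle Vw_j\rangle$ and $\langle VG\rangle$.

## 4. Counting Statistics

An exposure $\tau_j$ at offset $t_j$ gives a Poisson count with mean $\tau_jI(t_j)$. We now ask for the smallest total exposure $\tau$ that determines $A$ with root-mean-square error $\varepsilon$.

We take $\eta>2$ and an accessible window $0\le t\le Q^2$. The accuracy must hold for every bounded $C$ that obeys Eq. (5) and has $0<I_-\le I\le I_+$ in the window. The expected number of photons is then between $\tau I_-$ and $\tau I_+$. To exclude degenerate cases, we assume that some member $C_0$ of this class obeys Eq. (5) with $M/2$ and has $\max I<I_+$. Below, $c$ denotes positive constants independent of $\varepsilon$ and $m$.

### 4.1 Sufficient exposure

Put $W=\sum_j|w_j|$ and choose $\tau_j=\tau|w_j|/W$. Then

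$$
\operatorname{Var}\hat A=\frac1{G^2}\sum_j\frac{w_j^2I(t_j)}{\tau_j}\le\frac{I_+}{\tau}\left(\frac WG\right)^2 .\tag{14}
$$

It remains to choose offsets that make $W/G$ small. Reduce $Q$ if necessary so that $Q\xi\le\frac12$. Take the Chebyshev points and one additional point,

$$
t_j=Q^2\sin^2\frac{\pi j}{2m}\quad(j=0,\dots,m),\qquad t_*=Q^2\sin^2\frac{\pi}{4m},\tag{15}
$$

so that $n=m+1$. With $s=Q^2\sinh^2(u/2)$,

$$
\prod_{j=0}^m(s+t_j)=Z\sinh u\,\sinh mu,\qquad Z=Q^2(Q^2/4)^m .
$$

At $s=-t_j$ the derivative of this product with respect to $s$ has magnitude $2mZ/Q^2$, or twice that at the two ends. Also

$$
|t_j-t_*|=Q^2\left|\sin\frac{\pi(j+\frac12)}{2m}\,\sin\frac{\pi(j-\frac12)}{2m}\right|\ge cQ^2\,\frac{|j^2-\frac14|}{m^2}.
$$

Therefore $|w_j|\le cm/(Z|j^2-\frac14|)$, which is summable in $j$. All the weights add up to zero, so $|w_*|\le\sum_{j=0}^m|w_j|$. It follows that $W\le cm/Z$.

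The same substitution in Eq. (9) gives

$$
G=\frac{DQ^2}{2Z}\int_0^\infty\frac{s^{\mu-1}\,du}{(s+t_*)\sinh mu}\ge \frac{c\,Q^{\eta-2}m^{3-\eta}}{Z}.
$$

For the inequality we keep only $1/m\le u\le2/m$, where both $s$ and $t_*$ are of order $Q^2/m^2$. Thus

$$
W/G\le c\,(m/Q)^{\eta-2}.\tag{16}
$$

By Eq. (12), the bias is below $\varepsilon/2$ for $m=\log_4(M/\varepsilon)+O(1)$. By Eqs. (14) and (16), the standard deviation is below $\varepsilon/2$ for $\tau=c\,\varepsilon^{-2}m^{2\eta-4}$.

### 4.2 Necessary exposure

We use the standard two-hypothesis argument [13]. Let $\omega(x)$ be the overlap area of two discs of unit diameter at distance $x$, normalized to $\omega(0)=1$. It vanishes for $x\ge1$, and the Fourier transform of $\omega(r/L)$ lies between $0$ and $\pi L^2/4$. Define

$$
f(r)=c_\eta\int_R^\infty\omega(r/L)\,L^{-\eta-1}dL,\qquad c_\eta^{-1}=\int_0^1\omega(x)\,x^{\eta-1}dx .
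$$

This function is bounded. It equals $r^{-\eta}$ for $r\ge R$ and lies between $0$ and $r^{-\eta}$ for $r<R$. Its transform satisfies

$$
0\le\hat f\le F\equiv\frac{\pi c_\eta R^{2-\eta}}{4(\eta-2)} .
$$

Set $C_1=C_0+8\varepsilon f$ and $R=\xi\ln(M/16\varepsilon)$. Passing from $C_0$ to $C_1$ raises $A$ by $8\varepsilon$. It changes $b$ only for $r<R$, and there by at most $8\varepsilon\le\frac12Me^{-r/\xi}$. The intensity rises by between $0$ and $8\varepsilon F$. For small $\varepsilon$, $C_1$ therefore belongs to the class.

The relative entropy of Poisson laws with means $\lambda_1$ and $\lambda_0$ is at most $(\lambda_1-\lambda_0)^2/\lambda_0$. By the chain rule, the relative entropy of the complete data under $C_1$ and $C_0$ is at most $\tau(8\varepsilon F)^2/I_-$. This remains true for any resolution, and when each offset is chosen using the earlier counts.

An estimate with root-mean-square error $\varepsilon$ misses by $4\varepsilon$ or more with probability at most $1/16$. It thus distinguishes $C_0$ from $C_1$, and the two data distributions have total variation distance at least $7/8$. By Pinsker's inequality their relative entropy exceeds 1. Hence

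$$
\tau\ge\frac{I_-}{(8\varepsilon F)^2}=c\,\varepsilon^{-2}R^{2\eta-4}.
$$

The two bounds agree and give our second result. **For every $\eta>2$, as $\varepsilon\to0$, the minimum exposure is**

$$
\boxed{\;\tau_{\min}\asymp\varepsilon^{-2}\,\big[\ln(M/\varepsilon)\big]^{2\eta-4},\;}\tag{17}
$$

where $\asymp$ means equality up to constant factors. Beyond $\eta=2$, the usual $\varepsilon^{-2}$ law of counting statistics acquires only a logarithmic factor.

At grazing incidence the window is instead $q_1^2\le t\le Q^2$, with $q_1=k|\cos\alpha-\cos\beta|$. Equally spaced $t_j$ give $W\le[2e/(Q^2-q_1^2)]^n$. By Eqs. (11), (12) and (14), the exposure is then at most a power of $1/\varepsilon$ whenever $Q\xi<1$. We have not determined the optimal power for this geometry.

## 5. Phase of the Surface Structure Factor

Equations (4) and (12) also hold for complex $q_z$. Two incident angles below $\alpha_c$, with decay constants $\kappa_1<\kappa_2$, therefore give $|\Phi|$ on two parallel lines in the complex plane. Since $q_1\approx p^2/2k$, the requirement $q_1<1/\xi$ can be met at any $p$ by raising the x-ray energy.

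The evanescent wave acts here as an exponential filter, a device known from optical phase retrieval [14]. A related idea, which infers the phase from a dwell time, was proposed for neutron reflection [15].

### 5.1 Direct inversion

In Eq. (4), $r_0^\eta$ is the product of a function of $p$ and a function of $\kappa$. Consequently

$$
Y(p)\equiv\frac12\ln\frac{A(p,\kappa_1)}{A(p,\kappa_2)}=\ln\left|\frac{\Phi(p+i\kappa_1)}{\Phi(p+i\kappa_2)}\right|+\text{const}.\tag{18}
$$

The cutoff, the roughness $\sigma$, the incident flux, the footprint and the incident transmission factor enter only the constant.

Write $\Phi=|\Phi|e^{i\varphi}$, and suppose that $\Phi$ has no zero on the segment from $p+i\kappa_1$ to $p+i\kappa_2$. The Cauchy–Riemann relation $\partial_\kappa\ln|\Phi|=-\partial_p\varphi$ gives

$$
Y=\int_{\kappa_1}^{\kappa_2}\partial_p\varphi\,d\kappa+\text{const}.
$$

Put $\Delta\kappa=\kappa_2-\kappa_1$ and $\bar\kappa=(\kappa_1+\kappa_2)/2$. The midpoint rule then yields our third result:

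$$
\boxed{\;\partial_p\varphi(p+i\bar\kappa)=\frac{Y(p)}{\Delta\kappa}+z_*+E(p),\qquad |E|\le\frac{\Delta\kappa^2}{24}\max|(\ln\Phi)'''|.\;}\tag{19}
$$

The maximum is taken over the segment. Translating the profile adds a constant to $\partial_p\varphi$, so the unknown constant $z_*$ is just the choice of origin.

The value of $\ln|\Phi(p+i\bar\kappa)|$ is the mean of its values on the two lines, with error at most $(\Delta\kappa^2/8)\max|(\ln\Phi)''|$. If the strip contains no zeros, Eq. (19) can be integrated from $p=0$, where $\Phi$ is real. This gives the complex function $\Phi(p+i\bar\kappa)$ over the measured range. It is the Fourier transform of $e^{-\bar\kappa z}\tilde\rho\,'(z)/\rho_\infty$, so no model profile is needed.

### 5.2 Uniqueness

Zeros of $\Phi$ do not spoil uniqueness. We use the following theorem of Mallat and Waldspurger [16]. If two functions in the Hardy space $H^2$ of a half-plane have equal moduli almost everywhere on the boundary and on one line parallel to it, then they differ by a constant phase factor.

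Consider profiles whose gradients are square integrable, vanish sufficiently far into the vapor, and decay exponentially into the bulk. Fix $r_0$. Suppose that two such profiles give the same $A(p,\kappa_1)$ and $A(p,\kappa_2)$ on an interval of $p$, each up to a constant factor. Since $|\Phi|^2$ is real analytic in $p$, their structure factors obey $|\Phi_2|=c_i|\Phi_1|$ on the whole of each line $\operatorname{Im}q_z=\kappa_i$.

Choose $c>0$ and real $z_1$ with $ce^{-\kappa_iz_1}=c_i$ for $i=1,2$. Then $\Phi_2$ and $ce^{iq_zz_1}\Phi_1$ have equal moduli on both lines. Both are transforms of functions that vanish below some $z_0$. After multiplication by $e^{-iq_zz_0}$ they belong to $H^2$ of the half-plane $\operatorname{Im}q_z>\kappa_1$, by the Paley–Wiener theorem.

They therefore agree up to a constant phase, and $\Phi_1(0)=\Phi_2(0)=1$ forces $\Phi_2=e^{iq_zz_1}\Phi_1$. **Two incident angles determine such a profile uniquely, up to translation.**

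## 6. Practical Considerations

This section contains order-of-magnitude estimates rather than rigorous bounds.

For five offsets $q_{xy}=q_1,2q_1,\dots,5q_1$, the weights in Eq. (6) are proportional to

$$
(42,\,-96,\,81,\,-32,\,5).
$$

This choice covers $\eta<10$. If the intensity is close to $\bar I$ at all five offsets, Eq. (14) gives a counting error $\delta|\Phi|^2=\bar IW/(r_0^\eta G\sqrt N)$ for $N$ photons.

The bulk level is $\bar I\approx q_z^2\Lambda S_b/n_b$. Here $\Lambda=1/2\kappa$ is the illuminated depth, $n_b$ is the number density, and $S_b$ is the scattering per molecule divided by the square of its electron number.

Table 1 evaluates these expressions for grazing incidence at 40 keV, with $\Lambda=70$ Å and $q_{\max}=q_z/2$. We assume $S_b\approx2$ and $n_b=0.013$ Å$^{-3}$ for potassium, and $S_b\approx0.6$ and $n_b=0.033$ Å$^{-3}$ for water. The target $\delta|\Phi|^2=10$ is about a tenth of the gallium layering peak [3].

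**Table 1.** Estimated counts at the expected layering peaks of potassium (343 K, 110 mN/m) and water (298 K, 72 mN/m).

| Liquid | $q_z$ (Å$^{-1}$) | $\eta$ | $q_1$ (Å$^{-1}$) | $r_0^\eta G/W$ (Å$^2$) | $\bar I$ (Å$^2$) | $N$ |
|---|---|---|---|---|---|---|
| K | 1.6 | 1.75 | 0.063 | 1.3 | $3\times10^4$ | $5\times10^6$ |
| Water | 2.0 | 3.64 | 0.10 | $6.6\times10^{-3}$ | $5\times10^3$ | $6\times10^9$ |

The table includes counting errors only. The relative response of the detectors must be known to about $N^{-1/2}$, which is demanding for water. At these offsets the worst-case bound in Eq. (12) need not be small, so the convergence should be checked by varying $n$ and $Q$. Subtracting an approximate bulk background first, such as that of Ref. [8], reduces $M$.

The phase signal is much larger. Near a layering peak with decay length $\ell$, $\Phi\propto1/(q_z-q_{\rm peak}+i/\ell)$, so the evanescent wave multiplies the peak intensity by $(1+\kappa\ell)^{-2}$. For gallium, $\ell=5.5$ Å [3], and $\kappa=0.02$ Å$^{-1}$ gives a reduction of 19%. The relative error $E/\partial_p\varphi$ is then about $(\Delta\kappa\,\ell)^2/12\approx10^{-3}$.

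The approximation in Eq. (3) continues the transmitted wave through the surface region. This neglects terms of relative order $(k\alpha_c\ell)^2$, which is 1–2% for gallium.

## 7. Summary and Discussion

We have shown that $\eta=2$ does not limit the determination of the intrinsic surface structure factor. Higher differences of the diffuse intensity recover $|\Phi|^2$ at every $q_z$ without a model of the background. When the specular direction is accessible, their photon cost for $\eta>2$ is optimal up to a constant and exceeds the ordinary counting law only by a power of a logarithm. Applied at two subcritical incident angles, the same measurement gives the phase.

These are theoretical results within the model of Eqs. (3) and (4), and they do not decide whether water is layered. The modulus still depends on the conventional cutoff $q_{\max}$, although the phase does not. They do replace the inference of layering from the low-$q_z$ tail of $|\Phi|^2$ by a procedure that applies at the layering peak itself, for water as well as for the alkali metals.

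## References

1. H. Mo et al., Phys. Rev. Lett. **96**, 096107 (2006).
2. S. K. Sinha, E. B. Sirota, S. Garoff and H. B. Stanley, Phys. Rev. B **38**, 2297 (1988).
3. O. G. Shpyrko, *Experimental X-Ray Studies of Liquid Surfaces*, Ph.D. thesis, Harvard University, arXiv:cond-mat/0407333.
4. O. G. Shpyrko et al., Phys. Rev. B **67**, 115405 (2003); **69**, 245423 (2004).
5. P. S. Pershan, Colloids Surf. A **171**, 149 (2000).
6. C. Shen, H. Zhang and B. M. Ocko, J. Appl. Cryst. **57**, 714 (2024).
7. C. Shen, H. Zhang, B. Klösgen and B. M. Ocko, "Extending the capillary wave model to include the effect of bending rigidity: X-ray reflectivity and diffuse scattering", Phys. Rev. Research **7** (2025).
8. F. Höfling and S. Dietrich, arXiv:2311.06425.
9. W. L. Clinton, Phys. Rev. B **48**, 1 (1993).
10. J. K. Blasie, S. Zheng and J. Strzalka, Phys. Rev. B **67**, 224201 (2003).
11. C. F. Majkrzak and N. F. Berk, Phys. Rev. B **52**, 10827 (1995).
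12. K. R. Mecke and S. Dietrich, Phys. Rev. E **59**, 6766 (1999).
13. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
14. J. G. Walker, Opt. Acta **28**, 735 (1981); N. Nakajima, J. Opt. Soc. Am. A **4**, 154 (1987).
15. H. Fiedeldey, R. Lipperheide, H. Leeb and S. A. Sofianos, Phys. Lett. A **170**, 347 (1992).
16. S. Mallat and I. Waldspurger, J. Fourier Anal. Appl. **21**, 1251 (2015); restated as Theorem 4.16 in P. Grohs, S. Koppensteiner and M. Rathmair, arXiv:1901.07911.
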